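\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=25mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\ff}{\mathbf f}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
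\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\wn}[1]{\|#1\|_{(\eps)}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The periodic Maxwell system in a Lipschitz domain]
{Homogenization of a stationary periodic Maxwell system\\ in a Lipschitz domain: sharp error estimates}
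\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO\subset\R^3$ be a bounded Lipschitz domain with perfectly conducting boundary. We study the stationary Maxwell system in $\cO$ with permittivity $\eta(x/\eps)$, permeability $\mu(x/\eps)$, and arbitrary divergence-free right-hand sides in $L_2$. The matrices $\eta$ and $\mu$ are real, symmetric, periodic, bounded, and uniformly positive. Each of the four physical fields is shown to differ from the sum of the effective field and an explicit periodic corrector by $O(\eps)$ in the $L_2$-norm with the weight $\dist(x,\partial\cO)+\eps$. Hence the error is $O(\sqrt\eps)$ in $\cO$ and $O(\eps)$ in interior subdomains. If the corrector is replaced by the gradient of the solution of a scalar problem, the error is $O(\eps)$ in all of $\cO$. In particular, for constant $\mu$ the magnetic fields converge in $L_2(\cO)$ at the rate $O(\eps)$. We prove that these orders are sharp, and that for every $\alpha<1$ they fail in some domain of class $C^{0,\alpha}$. As a by-product, the logarithm is removed from the known $L_2$-estimate for a scalar elliptic equation in a three-dimensional Lipschitz domain.
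\end{abstract}

\maketitle

\section*{Introduction}

This paper belongs to the quantitative theory of periodic homogenization. For the general background, see \cite{ZhKO}.

\subsection{Operator error estimates}
For a function $f$ periodic with respect to a lattice $\Gamma$, write $f^\eps(x)=f(x/\eps)$. Birman and Suslina \cite{BSu1} proved that, in the whole space, the resolvent of an elliptic operator such as $-\dv g^\eps\nabla$ is within $O(\eps)$ of the effective resolvent in the $L_2$ operator norm. Another approach is due to Zhikov and Pastukhova \cite{ZhP}. In bounded domains of class $C^{1,1}$, the same order was obtained by Griso \cite{Gr} and Suslina \cite{Su13}.

In a Lipschitz domain the effective solution need not belong to $H^2$. The error of the first order approximation is still $O(\eps^{1/2})$ in $H^1$; see Shen \cite{Sh}. However, the known $L_2$-estimates contain a logarithm. For symmetric systems with H\"older continuous coefficients, Kenig, Lin, and Shen \cite{KLS} obtained the order $\eps|\ln\eps|^{1/2+\sigma}$, $\sigma>0$, and raised the question whether the logarithm is needed. They also estimated the gradient of the error with the weight $\dist(x,\partial\cO)$. That estimate has order $\eps$ if the effective solution is in $H^2$, and order $\eps|\ln\eps|$ for the general Dirichlet problem. Xu \cite{X} treated measurable coefficients, again with a logarithmic loss. The optimal rate in Lipschitz domains is mentioned as an open problem in \cite{Z}.

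\subsection{Homogenization of the Maxwell system}
Let $\bu_\eps,\bv_\eps$ be the electric and magnetic intensities, and let $\bw_\eps=\eta^\eps\bu_\eps$, $\bz_\eps=\mu^\eps\bv_\eps$ be the displacements. They satisfy
\begin{equation}\label{Max}
\begin{gathered}
i\curl\bv_\eps-\zeta\bw_\eps=\bq,\qquad -i\curl\bu_\eps-\zeta\bz_\eps=\br,\qquad \dv\bw_\eps=\dv\bz_\eps=0\quad\text{in }\cO,\\
(\bu_\eps)_\tau|_{\partial\cO}=0,\qquad(\bz_\eps)_n|_{\partial\cO}=0 .
\end{gathered}
\end{equation}
Here $\zeta$ is the spectral parameter, $\bq,\br\in L_2$ are divergence-free, and $\br_n|_{\partial\cO}=0$. The effective fields $\bu_0,\bv_0,\bw_0,\bz_0$ solve the same system with constant matrices $\eta^0,\mu^0$.

In $\R^3$, Suslina \cite{Su07} approximated all four fields in $L_2$ with error $O(\eps)$. The works closest to ours are her papers \cite{Su18,Su19} on bounded domains, where $\partial\cO\in C^{1,1}$ and $\zeta=i$. In \cite{Su18}, $\mu$ is constant and $\bq=0$. Then $\bv_\eps-\bv_0$ and $\bz_\eps-\bz_0$ are $O(\eps)$ in $L_2$, while approximations with correctors have error $O(\eps^{1/2})$, in $H^1$ for the magnetic fields and in $L_2$ for the electric ones. In \cite{Su19}, both coefficients oscillate and $\bq,\br$ are arbitrary. All fields are approximated in $L_2$ with error $O(\eps^{1/2})$, and the correctors involve the solution of an additional $\eps$-dependent Maxwell system. For a curl-curl equation with a less regular effective solution, a weaker rate was found by Chu and Hoang \cite{CH}.

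\subsection{Main results}
We allow any bounded Lipschitz domain, two oscillating coefficients, arbitrary $\bq,\br$, and any regular point $\zeta$ of the effective operator, including real ones. Put $\delta(x)=\dist(x,\partial\cO)$. Theorem~\ref{thM} states that
\begin{equation}\label{i1}
\big\|(\delta+\eps)^{1/2}(\bu_\eps-\bu_0-\theta_\eps Y_\eta^\eps\bu_0)\big\|_{L_2(\cO)}\le C\eps\big(\|\bq\|_{L_2}+\|\br\|_{L_2}\big),
\end{equation}
and similarly for the other three fields. The matrix $Y_\eta$ consists of the gradients of the cell solutions. The factor $\theta_\eps$ cuts off a layer of width $\eps$ and can be omitted if $\partial\cO\in C^{1,1}$. No additional Maxwell system is needed. Estimate \eqref{i1} gives the error $O(\eps^{1/2})$ in $\cO$ and $O(\eps)$ in interior subdomains. Next,
\begin{equation}\label{i2}
\|\bu_\eps-\bu_0-\nabla p_\eps\|_{L_2(\cO)}+\|\bv_\eps-\bv_0-\nabla m_\eps\|_{L_2(\cO)}\le C\eps\big(\|\bq\|_{L_2}+\|\br\|_{L_2}\big),
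\end{equation}
where $p_\eps$ and $m_\eps$ solve scalar Dirichlet and Neumann problems. If $\mu$ is constant, then $m_\eps=0$. Thus the $O(\eps)$ estimate of \cite{Su18} holds for all $\bq$ and in all Lipschitz domains.

In Theorem~\ref{thS} we show that these results cannot be improved. In every domain of class $C^{1,1}$, the order $\eps^{1/2}$ for $\bu_\eps$ is attained unless $Y_\eta=0$; in the latter case the error is $O(\eps)$. The order $\eps$ in \eqref{i2} is also attained. Finally, for each $\alpha<1$ both orders fail in a domain of class $C^{0,\alpha}$, even for smooth $\eta$, constant $\mu$, and $\bq=0$.

Corollary~\ref{corS} answers the question of \cite{KLS} for a single equation in three dimensions, with measurable coefficients. We do not treat general elliptic systems, or coefficients that are complex or nonsymmetric.

\subsection{The method}
We do not pass to a second order system. Modulo gradients, the fields in the domain of the Maxwell operator belong to $H^1$, as in the theory of Birman and Solomyak \cite{BS}. This reduces \eqref{Max}, with error $O(\eps)$, to two scalar model problems. The underlying splitting into gradients and divergence-free fields is the one used in Waurick's qualitative theory \cite{W}.

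For the model problems we use a first order approximation with a cut-off and duality, following \cite{Gr,Su13,Sh}. The new point is the bilinear estimate of Lemma~\ref{key}. It contains an integral that would produce a logarithm if estimated by absolute values. We split the periodic factor in this integral into its mean and an oscillating part, and integrate by parts in each. The mean is antisymmetric in two indices. This algebraic fact is known: it is the reason why the non-oscillating term of the corrector vanishes for real symmetric scalar operators \cite{BSu2}. A second duality argument, on Whitney cubes, then gives the weighted estimate.

\subsection{The plan of the paper}
Section~\ref{S1} contains preliminaries. The model problem is introduced in Section~\ref{S2}. The results for it are stated in Section~\ref{S3}, and their proof is completed in Section~\ref{S4}. Section~\ref{S5} deals with the Maxwell system, and Section~\ref{S6} with sharpness.

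\subsection{Notation}
The norm and the inner product in $L_2(\cO)$ are written as $\|\cdot\|$ and $(\cdot,\cdot)$; scalar and vector-valued spaces are denoted alike. The vectors $\be_j$ form the standard basis of $\R^3$, and $\bn$ is the outer normal. Repeated indices are summed from $1$ to $3$. For periodic $f$, we denote by $\overline f$ its mean value and put $\underline f=(\overline{f^{-1}})^{-1}$. We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the problem data \eqref{data}. Always $0<\eps\le1$.

\section{Preliminaries}\label{S1}

In Sections \ref{S1}--\ref{S4}, $\cO\subset\R^3$ is a bounded Lipschitz domain, and $g$ is a $\Gamma$-periodic real symmetric matrix-valued function with $g>0$ and $g,g^{-1}\in L_\infty$. We also fix a constant real positive definite symmetric matrix $\kappa$. The \emph{problem data} are
\begin{equation}\label{data}
\|g\|_{L_\infty},\quad\|g^{-1}\|_{L_\infty},\quad|\kappa|,\quad|\kappa^{-1}|,\quad\text{the lattice }\Gamma,\quad\text{the domain }\cO .
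\end{equation}
In these sections all functions are real-valued. The results extend to complex-valued functions by linearity.

\subsection{The cell problems}
Let $\Phi_j$ be the periodic solution of $\dv g(\nabla\Phi_j+\be_j)=0$ with $\overline{\Phi_j}=0$. Let $Y=Y_g$ be the matrix with the columns $\nabla\Phi_j$. Put
$$
\widetilde g=g(\one+Y),\qquad \bsig_j=\widetilde g\,\be_j,\qquad g^0=\overline{\widetilde g},\qquad G=G_g=\widetilde g\,(g^0)^{-1}-\one .
$$
The effective matrix $g^0$ is symmetric, and $\underline g\le g^0\le\overline g$. By the De Giorgi--Nash theorem, $\Phi_j$ is H\"older continuous with some exponent $\gamma\in(0,1)$, and $\|\Phi_j\|_{L_\infty}\lesssim1$. The Caccioppoli inequality for $x_j+\Phi_j$ then gives
\begin{equation}\label{morrey}
\int_{B(x,\rho)}(1+|Y|)^2\,dy\lesssim\rho^{1+2\gamma},\qquad x\in\R^3,\quad0<\rho\le1 .
\end{equation}
According to \cite[Corollary 2.4]{PSu}, we also have
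\begin{equation}\label{mult}
\|Y^\eps f\|_{L_2(\R^3)}\lesssim\|f\|_{L_2(\R^3)}+\eps\|\nabla f\|_{L_2(\R^3)},\qquad f\in H^1(\R^3).
\end{equation}

\begin{lemma}\label{pot}
Let $b$ be periodic, $\overline b=0$, and $|b|\lesssim1+|Y|$. Then a periodic solution of $\dv\kappa\nabla\beta=b$ satisfies $\|\nabla\beta\|_{L_\infty}\lesssim1$. In particular, $b$ is the divergence of a bounded periodic field.
\end{lemma}

\begin{proof}
The gradient of the periodic Green function of $\dv\kappa\nabla$ is $O(\dist(x,\Gamma)^{-2})$. By \eqref{morrey}, $\int_{B(x,\rho)}|b|\,dy\lesssim\rho^{2+\gamma}$. It remains to sum over dyadic values of $\rho$.
\end{proof}

Solve $\dv\kappa\nabla\mathbf B_j=\bsig_j-g^0\be_j$ componentwise in periodic functions. The right-hand side is divergence-free, hence so is $\mathbf B_j$. The periodic field $\bM_j=-(\kappa\nabla)\times\mathbf B_j$ therefore satisfies
\begin{equation}\label{M}
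\curl\bM_j=\bsig_j-g^0\be_j,\qquad\dv\kappa\bM_j=0,\qquad\overline{\bM_j}=0,\qquad\|\bM_j\|_{L_\infty}\lesssim1 .
\end{equation}

\subsection{Estimates near the boundary}
Let $\cO_t=\{x\in\cO:\delta(x)<t\}$. We use the weighted norm and the cut-off function
$$
\wn f=\|(\delta+\eps)^{1/2}f\|,\qquad\theta_\eps=\min\{1,(\delta/\eps-1)_+\}.
$$
Thus $\theta_\eps=0$ for $\delta\le\eps$, $\theta_\eps=1$ for $\delta\ge2\eps$, and $|\nabla\theta_\eps|\le\eps^{-1}$. Note that $\eps^{1/2}\|f\|\le\wn f\lesssim\|f\|$.

We fix a Whitney decomposition of $\cO$ into cubes $Q$ with sides $\ell_Q$. The slightly dilated cubes $Q^*\Subset\cO$ have bounded overlap, and $\delta$ is comparable to $\ell_Q$ on $Q^*$. The mean of $f$ over $Q^*$ is denoted by $f_{Q^*}$.

Let $\cW$ be the class of fields $\bH\in H^1_{\rm loc}(\cO)$ such that
$$
[\bH]^2:=\sup_{t>0}\frac1t\int_{\cO_t}|\bH|^2\,dx+\int_\cO\delta\,|\nabla\bH|^2\,dx<\infty .
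$$
Clearly, $\|\bH\|\lesssim[\bH]$. We have $[\bH]\lesssim\|\bH\|_{H^1(\cO)}$, by the standard inequality (see \cite[\S5]{PSu})
\begin{equation}\label{layer}
\int_{\dist(x,\partial\cO)<t}|f|^2\,dx\lesssim t\,\|f\|^2_{H^1(\R^3)} .
\end{equation}

\begin{lemma}\label{lemW}
For $\bH\in\cW$ we have
\begin{gather}
\wn{\one_{\cO_{2\eps}}\bH}+\eps\wn{\nabla(\theta_\eps\bH)}\lesssim\eps[\bH],\label{W1}\\
\|\theta_\eps(1+|Y^\eps|)\bH\|\lesssim[\bH],\qquad\|\theta_\eps(1+|Y^\eps|)\bH\|_{L_2(\cO_{2\eps})}\lesssim\eps^{1/2}[\bH],\label{W2}\\
\int_{\delta>\eps}\delta^{-3}|\bH|^2\,dx\lesssim\eps^{-2}[\bH]^2 .\label{W3}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{W1} holds because $\delta+\eps\le3\eps$ in $\cO_{2\eps}$ and $\delta+\eps\le2\delta$ on the support of $\theta_\eps$. To get \eqref{W2}, apply \eqref{mult} to $\theta_\eps\bH$ and to $\ff=\theta_\eps(1-\theta_{2\eps})\bH$. The latter field equals $\theta_\eps\bH$ in $\cO_{2\eps}$, and
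$$
\|\ff\|+\eps\|\nabla\ff\|\lesssim\|\bH\|_{L_2(\cO_{4\eps})}+\eps\|\nabla\bH\|_{L_2(\{\delta>\eps\})}\lesssim\eps^{1/2}[\bH].
$$
For \eqref{W3}, sum over the layers $2^k\eps\le\delta<2^{k+1}\eps$, $k\ge0$.
\end{proof}

\subsection{Harmonic functions in Lipschitz domains}
We call $f$ \emph{$g^0$-harmonic} if $\dv g^0\nabla f=0$. A linear change of variables reduces the next statement to the case of the Laplacian. In that case it is due to Dahlberg \cite{D} and to Jerison and Kenig \cite{JK1}, \cite[\S\S4, 5]{JK2}; see also \cite{V}, and \cite{MT} for domains of arbitrary topology.

\begin{proposition}\label{JK}
Let $f$ be $g^0$-harmonic in a bounded Lipschitz domain $D$, and let $f^*$ be its nontangential maximal function. Define $[\,\cdot\,]$ with $D$ in place of $\cO$. Then the following holds, with $C$ depending on $D$, $|g^0|$, $|(g^0)^{-1}|$.

\noindent\emph{1)} $[f]\le C\|f^*\|_{L_2(\partial D)}$ and $\|f^*\|_{L_2(\partial D)}\le C\|f\|_{H^{1/2}(D)}$.

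\noindent\emph{2)} If $f\in H^1(D)$, then each of the norms $\|f\|_{H^1(\partial D)}$ and $\|\bn\cdot g^0\nabla f\|_{L_2(\partial D)}$, when finite, bounds $\|(\nabla f)^*\|_{L_2(\partial D)}$, and hence $[\nabla f]$, up to a factor $C$.
\end{proposition}

The integral term in $[f]$ is Dahlberg's square function. The bound for the supremum in $[f]$ follows from the definition of $f^*$ by Fubini's theorem.

\section{The model problem}\label{S2}

\subsection{Definition of the operators $T_\eps$ and $\Pi_\eps$}
Let $\cV$ be either $H^1_0(\cO)$ (the Dirichlet case) or $H^1(\cO)$ (the Neumann case). The subspace $\nabla\cV\subset L_2(\cO)$ is closed. We define bounded operators $T_\eps$, $\Pi_\eps$, $\Pi_0$, $\mathcal P$ in $L_2(\cO)$ by the conditions
\begin{align*}
T_\eps\bE-\bE&\in\nabla\cV,& g^\eps T_\eps\bE-g^0\bE&\perp\nabla\cV;\\
\Pi_\eps\bE-\bE&\in\nabla\cV,& g^\eps\Pi_\eps\bE&\perp\nabla\cV;\\
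\Pi_0\bE-\bE&\in\nabla\cV,& g^0\Pi_0\bE&\perp\nabla\cV;\\
\mathcal P\bh&\in\nabla\cV,& g^0\mathcal P\bh-\bh&\perp\nabla\cV .
\end{align*}
Each line is a uniquely solvable scalar boundary value problem, and the norms of the four operators are $\lesssim1$. By uniqueness,
\begin{equation}\label{rel}
\Pi_\eps\Pi_0=\Pi_\eps=T_\eps\Pi_0,\qquad\Pi_0\Pi_\eps=\Pi_0,\qquad\Pi_0=I-\mathcal Pg^0 .
\end{equation}

\subsection{The effective problem}
Let $\cE\subset\cW$ be the class of fields $\bE=\bE'+\bE''$, where $\bE'\in H^1(\cO)$ and $\bE''\in\cW$ is the gradient of a $g^0$-harmonic function. Put
$$
[\bE]_*=\inf\big(\|\bE'\|_{H^1(\cO)}+[\bE'']\big),
$$
the infimum being taken over all such decompositions. Then $[\bE]\lesssim[\bE]_*$.

\begin{lemma}\label{eff}
Let $\bh\in H^1(\cO)$. Then
\begin{equation}\label{eff1}
[\mathcal P\bh]_*+[\Pi_0\bh]_*\lesssim\|\bh\|_{H^1(\cO)} .
\end{equation}
If $\bh$ has compact support in $\cO$, then also
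\begin{equation}\label{eff2}
[\mathcal P\bh]\lesssim N(\bh),\qquad N(\bh)^2:=\int_\cO\big(\delta^{-1}|\bh|^2+\delta|\nabla\bh|^2\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\bh$ to $H^1(\R^3)$, by a bounded extension operator for \eqref{eff1} and by zero for \eqref{eff2}. Let $P\in L_6(\R^3)$, $\bF=\nabla P\in L_2(\R^3)$, solve $\dv g^0\nabla P=\dv\bh$ in $\R^3$. By the Fourier transform, $\|\bF\|_{H^s(\R^3)}\lesssim\|\bh\|_{H^s(\R^3)}$ for $0\le s\le1$. In $\cO$ we have $\mathcal P\bh=\bF+\nabla f$, where $f\in H^1(\cO)$ is $g^0$-harmonic. On $\partial\cO$ it satisfies $f=-P$ in the Dirichlet case and $\bn\cdot g^0\nabla f=\bn\cdot(\bh-g^0\bF)$ in the Neumann case. By Proposition~\ref{JK},
\begin{equation}\label{eff3}
[\nabla f]\lesssim\|\bF\|_{L_2(\partial\cO)}+\|\bh\|_{L_2(\partial\cO)}+\|\bF\|_{L_2(\R^3)} .
\end{equation}
Together with the trace theorem and \eqref{rel}, this proves \eqref{eff1}.

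Now let $\bh$ be compactly supported and $N(\bh)=1$. In view of \eqref{eff3}, it suffices to show that $\|\bF\|_{L_2(\partial\cO)}+[\bF]\lesssim1$. For $t>0$, the splitting $\bh=(1-\theta_t)\bh+\theta_t\bh$ gives
$$
\int_{\R^3}\min\{1,t^2|\xi|^2\}|\widehat\bh(\xi)|^2\,d\xi\lesssim\int_{\cO_{2t}}|\bh|^2\,dx+t^2\int_{\delta>t}|\nabla\bh|^2\,dx .
$$
Integrating against $t^{-2}dt$, we get $\|\bh\|_{H^{1/2}(\R^3)}\lesssim1$. Hence
\begin{equation}\label{gag}
\|\bF\|^2_{L_2(\R^3)}+\iint_{\R^3\times\R^3}\frac{|\bF(x)-\bF(y)|^2}{|x-y|^4}\,dx\,dy\lesssim1 .
\end{equation}
The components of $\bF$ are $g^0$-harmonic outside the support of $\bh$. Let $B\supset\overline\cO$ be a large ball. Apply Proposition~\ref{JK}(1) in each of the finitely many components of $B\setminus\overline\cO$. With \eqref{gag}, this yields
\begin{equation}\label{out}
\|\bF\|_{L_2(\partial\cO)}\lesssim1,\qquad\int_{y\notin\cO,\ \dist(y,\partial\cO)<2t}|\bF(y)|^2\,dy\lesssim t,\quad t>0 .
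\end{equation}
For $x\in\cO_t$, the set $B(x,2t)\setminus\overline\cO$ has measure $\gtrsim t^3$. Therefore
$$
|\bF(x)|^2\lesssim t^{-3}\int_{B(x,2t)\setminus\overline\cO}\big(|\bF(y)|^2+|\bF(x)-\bF(y)|^2\big)\,dy .
$$
Integrating in $x$ and using \eqref{gag} and \eqref{out}, we obtain $\int_{\cO_t}|\bF|^2dx\lesssim t$. Finally, the interior $H^2$-estimate for $P$ minus an affine function gives
$$
\ell_Q\int_Q|\nabla\bF|^2dx\lesssim\ell_Q\int_{Q^*}|\nabla\bh|^2dx+\ell_Q^{-1}\int_{Q^*}|\bF-\bF_{Q^*}|^2dx .
$$
The last term is bounded by a multiple of the double integral in \eqref{gag} taken over $Q^*\times Q^*$. Summation over $Q$ shows that $\int_\cO\delta|\nabla\bF|^2dx\lesssim1$.
\end{proof}

\section{The results for the model problem}\label{S3}

\subsection{Approximation of the operator $T_\eps$}

\begin{theorem}\label{thT}
Let $\bE\in\cE$ and $\bE_\eps=T_\eps\bE$. In both the Dirichlet and the Neumann case,
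\begin{equation}\label{T1}
\wn{\bE_\eps-\bE-\theta_\eps Y^\eps\bE}+\wn{g^\eps\bE_\eps-g^0\bE-\theta_\eps G^\eps g^0\bE}\lesssim\eps[\bE]_* .
\end{equation}
Moreover, for all $\bh\in H^1(\cO)$,
\begin{equation}\label{T2}
|(\bE_\eps-\bE,\bh)|+|(g^\eps\bE_\eps-g^0\bE,\bh)|\lesssim\eps[\bE]_*\|\bh\|_{H^1(\cO)} .
\end{equation}
\end{theorem}

\begin{corollary}\label{corS}
Let $F\in L_2(\cO)$, and let $p_\eps,p_0\in H^1(\cO)$ satisfy $-\dv g^\eps\nabla p_\eps=-\dv g^0\nabla p_0=F$. If $p_\eps=p_0=f\in H^1(\partial\cO)$ on $\partial\cO$, then
$$
\|p_\eps-p_0\|\lesssim\eps\big(\|F\|+\|f\|_{H^1(\partial\cO)}\big).
$$
If $\bn\cdot g^\eps\nabla p_\eps=\bn\cdot g^0\nabla p_0=f\in L_2(\partial\cO)$ and $\int_\cO(p_\eps-p_0)\,dx=0$, the same estimate holds with $\|f\|_{L_2(\partial\cO)}$.
\end{corollary}

\begin{proof}
The function $p_0$ is the sum of a volume potential of class $H^2(\cO)$ and a $g^0$-harmonic function. By Proposition~\ref{JK}(2), $[\nabla p_0]_*$ is bounded by a multiple of the stated norms of $F$ and $f$. Also, $\nabla p_\eps=T_\eps\nabla p_0$. Choose $\bh$ with $\dv\bh=p_0-p_\eps$ and $\|\bh\|_{H^1(\cO)}\lesssim\|p_\eps-p_0\|$. In the Neumann case we can take $\bh\in H^1_0(\cO)$; see \cite[Chapter~I, \S2]{GR}. Then $\|p_\eps-p_0\|^2=(\nabla p_\eps-\nabla p_0,\bh)$, and \eqref{T2} applies.
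\end{proof}

\subsection{The first step of the proof. The correction term $s_\eps$}
In this subsection we assume only that $\bE\in\cW$, and we write $\theta=\theta_\eps$. Put
$$
\phi_\eps=\eps\theta E_j\Phi_j^\eps,\qquad\bpsi_\eps=\eps\theta E_j\bM_j^\eps .
$$
Both are compactly supported in $\cO$, and $\|\phi_\eps\|+\|\bpsi_\eps\|\lesssim\eps\|\bE\|$. By \eqref{M},
\begin{equation}\label{dphi}
\nabla\phi_\eps=\theta Y^\eps\bE+\eps\Phi_j^\eps\nabla(\theta E_j),\qquad
\curl\bpsi_\eps=\theta(\widetilde g^\eps-g^0)\bE+\eps\nabla(\theta E_j)\times\bM_j^\eps .
\end{equation}
These fields belong to $L_2$ by \eqref{W2}. In particular, $\phi_\eps\in H^1_0(\cO)$ and $\curl\bpsi_\eps\perp\nabla H^1(\cO)$. Define the \emph{correction term} $s_\eps\in\cV$ by
\begin{equation}\label{s}
T_\eps\bE=\bE+\nabla\phi_\eps+\nabla s_\eps .
\end{equation}
From \eqref{dphi} we find
\begin{equation}\label{flux}
g^\eps T_\eps\bE-g^0\bE=g^\eps\nabla s_\eps+\bR_\eps+\curl\bpsi_\eps,
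\end{equation}
where
\begin{equation}\label{R}
\bR_\eps=(1-\theta)(g^\eps-g^0)\bE+\eps\,\partial_l(\theta E_j)\bN_{jl}^\eps,\qquad\bN_{jl}=\Phi_jg\be_l-\be_l\times\bM_j\in L_\infty .
\end{equation}
The left-hand side of \eqref{flux} is orthogonal to $\nabla\cV$. Hence
\begin{equation}\label{seq}
(g^\eps\nabla s_\eps+\bR_\eps,\nabla\omega)=0,\qquad\omega\in\cV .
\end{equation}
By \eqref{W1} and by \eqref{seq} with $\omega=s_\eps$,
\begin{equation}\label{Rest}
\wn{\bR_\eps}\lesssim\eps[\bE],\qquad\|\nabla s_\eps\|\lesssim\|\bR_\eps\|\lesssim\eps^{1/2}[\bE].
\end{equation}
Combining \eqref{W1}, \eqref{dphi}, \eqref{s}, and \eqref{Rest}, we arrive at
\begin{equation}\label{half}
\|T_\eps\bE-\theta(\one+Y^\eps)\bE\|\lesssim\eps^{1/2}[\bE],\qquad\bE\in\cW .
\end{equation}

\section{Estimation of the correction term. Proof of Theorem \ref{thT}}\label{S4}

In this section $\bE\in\cE$ is fixed, and we normalize it by $[\bE]_*=1$. As before, $\theta=\theta_\eps$.

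\subsection{The bilinear estimate}

\begin{lemma}\label{key}
If $\bH\in\cW$ and $\curl\bH\in L_2(\cO)$, then
$$
|(\bR_\eps,T_\eps\bH)|\lesssim\eps\big([\bH]+\|\curl\bH\|\big).
$$
\end{lemma}

\begin{proof}
Assume that $[\bH]+\|\curl\bH\|=1$. By \eqref{Rest} and by \eqref{half} for $\bH$, replacing $T_\eps\bH$ with $\theta(\one+Y^\eps)\bH$ causes an error $O(\eps)$. By \eqref{R}, the field $\bR_\eps-\eps\theta\,\partial_lE_j\bN_{jl}^\eps$ is pointwise $\lesssim\one_{\cO_{2\eps}}|\bE|$. Its contribution is also $O(\eps)$, by the second estimate in \eqref{W2}. So it remains to prove that $|I[\bE]|\lesssim1$, where
$$
I[\bE]=\int_\cO\theta^2\,b_{jlk}^\eps\,\partial_lE_j\,H_k\,dx,\qquad b_{jlk}=\bN_{jl}\cdot(\be_k+\nabla\Phi_k).
$$
Write $\bE=\bE'+\bE''$ as in the definition of $\cE$, with $\|\bE'\|_{H^1(\cO)}+[\bE'']\le2$. Since $|b_{jlk}|\lesssim1+|Y|$, the first estimate in \eqref{W2} gives $|I[\bE']|\lesssim1$. In $I[\bE'']$ we split $b_{jlk}$ into its mean value and the rest.

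\emph{The mean value.} Since $g$ is symmetric, $g\be_l\cdot(\be_k+\nabla\Phi_k)=\bsig_k\cdot\be_l$. We have $\overline{\bM_j}=0$, $\overline{\Phi_k}=0$, and $\dv(\be_l\times\bM_j)=-\be_l\cdot\curl\bM_j$. Hence, integrating by parts over the cell and using \eqref{M}, we see that the mean of $(\be_l\times\bM_j)\cdot(\be_k+\nabla\Phi_k)$ equals the mean of $\Phi_k\,\bsig_j\cdot\be_l$. Thus
$$
\overline{b_{jlk}}=\overline{(\Phi_j\bsig_k-\Phi_k\bsig_j)}\cdot\be_l=-\overline{b_{klj}} .
$$
As $\bE''$ is a gradient, $\partial_lE''_j=\partial_jE''_l$. Integration by parts in $x_j$ and the antisymmetry give
$$
\overline{b_{jlk}}\int_\cO\theta^2\partial_lE''_jH_k\,dx
=-\overline{b_{jlk}}\int_\cO E''_l\Big(\partial_j(\theta^2)H_k+\tfrac12\theta^2(\partial_jH_k-\partial_kH_j)\Big)dx .
$$
The absolute value of this expression is $\lesssim\eps^{-1}\int_{\cO_{2\eps}}|\bE''||\bH|\,dx+\|\bE''\|\,\|\curl\bH\|\lesssim1$.

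\emph{The oscillating part.} By Lemma~\ref{pot}, $b_{jlk}^\eps-\overline{b_{jlk}}=\eps\dv\bb_{jlk}^\eps$ with $\|\bb_{jlk}\|_{L_\infty}\lesssim1$. After integration by parts, this part of $I[\bE'']$ is bounded by a multiple of
\begin{equation}\label{three}
\int_{\eps<\delta<2\eps}|\nabla\bE''||\bH|\,dx+\eps\int_{\delta>\eps}|\nabla\bE''||\nabla\bH|\,dx+\eps\int_{\delta>\eps}|\nabla^2\bE''||\bH|\,dx .
\end{equation}
The first term is $\lesssim\eps^{-1/2}[\bE'']\cdot\eps^{1/2}[\bH]$. The second is at most $[\bE''][\bH]$. The entries of $\nabla\bE''$ are $g^0$-harmonic, so the Caccioppoli inequality on Whitney cubes yields
$$
\int_\cO\delta^3|\nabla^2\bE''|^2dx\lesssim\int_\cO\delta|\nabla\bE''|^2dx\lesssim1 .
$$
By the Cauchy--Schwarz inequality and \eqref{W3}, the third term in \eqref{three} is $\lesssim1$ as well.
\end{proof}

\subsection{Proof of estimate \eqref{T2}}
Let $\bh\in H^1(\cO)$ and $\bH=\mathcal P\bh$. Then $\curl\bH=0$ and $T_\eps\bH\in\nabla\cV$. By the definitions of $\mathcal P$ and $T_\eps$ and by \eqref{seq},
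$$
(\nabla s_\eps,\bh)=(\nabla s_\eps,g^0\bH)=(g^\eps\nabla s_\eps,T_\eps\bH)=-(\bR_\eps,T_\eps\bH).
$$
Lemma~\ref{key} now gives
\begin{equation}\label{dual}
|(\nabla s_\eps,\bh)|\lesssim\eps[\mathcal P\bh].
\end{equation}
Also, $|(\nabla\phi_\eps,\bh)|=|(\phi_\eps,\dv\bh)|\lesssim\eps\|\bh\|_{H^1(\cO)}$. By \eqref{s} and \eqref{eff1}, this bounds the first term in \eqref{T2}.

For the second term, take $\bH=\Pi_0\bh$. Then $\curl\bH=\curl\bh$, and $T_\eps\bH=\Pi_\eps\bh$ by \eqref{rel}. Since $g^\eps\bE_\eps-g^0\bE\perp\nabla\cV$, we may replace $\bh$ by $\Pi_\eps\bh$ in this term. We have $(g^\eps\nabla s_\eps,\Pi_\eps\bh)=0$, so \eqref{flux} implies
$$
(g^\eps\bE_\eps-g^0\bE,\bh)=(\bR_\eps,T_\eps\bH)+(\bpsi_\eps,\curl\bh).
$$
It remains to apply Lemma~\ref{key} and \eqref{eff1}. \qed

\subsection{The weighted estimate. Completion of the proof of Theorem \ref{thT}}
Take any finite family of Whitney cubes and put
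$$
K^2=\sum_Q\ell_Q^{-1}\int_{Q^*}|s_\eps-(s_\eps)_{Q^*}|^2dx .
$$
For each cube of the family, choose $\bh_Q\in H^1_0(Q^*)$ (see \cite[Chapter I, \S2]{GR}) such that
$$
\dv\bh_Q=-\ell_Q^{-1}\big(s_\eps-(s_\eps)_{Q^*}\big),\qquad
\|\bh_Q\|+\ell_Q\|\nabla\bh_Q\|\lesssim\|s_\eps-(s_\eps)_{Q^*}\|_{L_2(Q^*)} .
$$
By scaling, the constant does not depend on $Q$. The field $\bh=\sum_Q\bh_Q$ has compact support in $\cO$. It satisfies $(\nabla s_\eps,\bh)=K^2$ and, by bounded overlap, $N(\bh)\lesssim K$. From \eqref{dual} and \eqref{eff2} we get $K^2\lesssim\eps K$, that is, $K\lesssim\eps$.

The Caccioppoli inequality for \eqref{seq} reads
$$
\ell_Q\int_Q|\nabla s_\eps|^2dx\lesssim\ell_Q^{-1}\int_{Q^*}|s_\eps-(s_\eps)_{Q^*}|^2dx+\ell_Q\int_{Q^*}|\bR_\eps|^2dx .
$$
Sum over the family and use \eqref{Rest}. Since the family is arbitrary, $\int_\cO\delta|\nabla s_\eps|^2dx\lesssim\eps^2$. By \eqref{Rest} again, $\wn{\nabla s_\eps}\lesssim\eps$. The two fields in \eqref{T1} can be written as
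\begin{align*}
\bE_\eps-\bE-\theta Y^\eps\bE&=\nabla s_\eps+\eps\Phi_j^\eps\nabla(\theta E_j),\\
g^\eps\bE_\eps-g^0\bE-\theta G^\eps g^0\bE&=g^\eps(\bE_\eps-\bE-\theta Y^\eps\bE)+(1-\theta)(g^\eps-g^0)\bE .
\end{align*}
Therefore \eqref{T1} follows from \eqref{W1}. \qed

\section{The stationary Maxwell system}\label{S5}

\subsection{Functional classes}
From now on, functions are complex-valued. The matrices $\eta$ and $\mu$ satisfy the same conditions as $g$, and we take $\kappa=\mu^0$. The problem data \eqref{data} include the norms of $\eta^{\pm1}$ and $\mu^{\pm1}$.

Let $H(\curl)$ be the space of $\bv\in L_2(\cO)$ with $\curl\bv\in L_2(\cO)$, and let $H_0(\curl)$ be the closure of $C_0^\infty(\cO)$ in it. Put $J=(\nabla H^1_0(\cO))^\perp$ and $J_0=(\nabla H^1(\cO))^\perp$. In $L_2(\cO;\C^6)$, consider the subspaces
$$
\cN=\nabla H^1_0(\cO)\oplus\nabla H^1(\cO),\qquad\cJ=\cN^\perp=J\oplus J_0,
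$$
and the selfadjoint operator
$$
A(\bu,\bv)=(i\curl\bv,-i\curl\bu),\qquad\Dom A=H_0(\curl)\oplus H(\curl).
$$
It vanishes on $\cN$ and takes values in $\cJ$. We write $\|\bU\|_A=\|\bU\|+\|A\bU\|$. The following regular decomposition is well known; cf.\ \cite{BS}. We recall its proof.

\begin{lemma}\label{reg}
For each $\bU\in\Dom A$ there is $\ff\in H^1(\cO;\C^6)$ with $\bU-\ff\in\cN$ and $\|\ff\|_{H^1(\cO)}\lesssim\|\bU\|_A$.
\end{lemma}

\begin{proof}
Let $\bU=(\bu,\bv)$. Extend $\bu$ by zero. Extend $\bv$ by a partition of unity and local bi-Lipschitz reflections, treating it as a $1$-form. Both extensions and their curls belong to $L_2(\R^3)$. By the Helmholtz decomposition in $\R^3$, each extension has the form $\bh+\nabla p$ with $\bh\in H^1(\R^3)$ and $p\in H^1_{\rm loc}(\R^3)$. This suffices for $\bv$. For $\bu$, we have $\nabla p=-\bh$ outside $\cO$. Hence the restriction of $p$ to $B\setminus\overline\cO$, where $B$ is a large ball, extends to a function $\widetilde p\in H^2(B)$. Then $\bu=(\bh+\nabla\widetilde p)+\nabla(p-\widetilde p)$ and $p-\widetilde p\in H^1_0(\cO)$. All these operations are bounded.
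\end{proof}

\subsection{Statement of the problem}
Put $a_\eps=\diag(\eta^\eps,\mu^\eps)$ and $a_0=\diag(\eta^0,\mu^0)$. The Maxwell operator $M_\eps=Aa_\eps^{-1}$ is defined on $\cJ\cap a_\eps\Dom A$. It is selfadjoint in $\cJ$ with the weight $a_\eps^{-1}$, for any bounded domain; see \cite{BS}. The effective operator $M^0=Aa_0^{-1}$ is defined similarly. For $\bq\in J$ and $\br\in J_0$, system \eqref{Max} and the effective system read
$$
(M_\eps-\zeta)(\bw_\eps,\bz_\eps)=(\bq,\br),\qquad(M^0-\zeta)(\bw_0,\bz_0)=(\bq,\br).
$$
The intensities are $(\bu_\eps,\bv_\eps)=a_\eps^{-1}(\bw_\eps,\bz_\eps)$ and $(\bu_0,\bv_0)=a_0^{-1}(\bw_0,\bz_0)$.

\subsection{Reduction to the model problem}
Let $T_\eps,\Pi_\eps,\Pi_0$ act on pairs $(\bu,\bv)$ as follows. On the first component we use the operators of Section~\ref{S2} with $g=\eta$ in the Dirichlet case. On the second we use those with $g=\mu$ in the Neumann case. The projections $\Pi_\eps$ and $\Pi_0$ change a field by an element of $\cN$. So they preserve $\Dom A$, and $A\Pi_\eps=A\Pi_0=A$ there. The ranges of $a_\eps\Pi_\eps$ and $a_0\Pi_0$ lie in $\cJ$.

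\begin{lemma}\label{red}
Let $\bU,\bZ\in\Dom A$. Both components of $\Pi_0\bU$ belong to the corresponding classes $\cE$, with norms $\lesssim\|\bU\|_A$, and
\begin{equation}\label{form}
\big|\big((a_\eps\Pi_\eps-a_0\Pi_0)\bU,\bZ\big)\big|\lesssim\eps\|\bU\|_A\|\bZ\|_A .
\end{equation}
\end{lemma}

\begin{proof}
With $\ff$ from Lemma~\ref{reg}, we have $\Pi_0\bU=\Pi_0\ff$. So the first assertion follows from \eqref{eff1}. By \eqref{rel}, $(a_\eps\Pi_\eps-a_0\Pi_0)\bU=(a_\eps T_\eps-a_0)\Pi_0\bU$. This field is orthogonal to $\cN$. By Lemma~\ref{reg}, we may therefore replace $\bZ$ by a field whose $H^1$-norm is $\lesssim\|\bZ\|_A$. Now apply \eqref{T2}.
\end{proof}

\subsection{Results for the Maxwell system}
Below, the constants may also depend on $|\zeta|$ and on the distance from $\zeta$ to the spectrum of $M^0$. We put $\mathfrak f=\|\bq\|+\|\br\|$.

\begin{theorem}\label{thM}
Let $\cO\subset\R^3$ be a bounded Lipschitz domain, and let $\zeta\in\C$ be a regular point of $M^0$. There is $\eps_0>0$ such that for $0<\eps\le\eps_0$ the point $\zeta$ is regular for $M_\eps$, and the following holds for all $\bq\in J$, $\br\in J_0$.

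\noindent\emph{1)} We have
\begin{equation}\label{M1}
\begin{aligned}
\wn{\bu_\eps-\bu_0-\theta_\eps Y_\eta^\eps\bu_0}+\wn{\bw_\eps-\bw_0-\theta_\eps G_\eta^\eps\bw_0}&\lesssim\eps\,\mathfrak f,\\
\wn{\bv_\eps-\bv_0-\theta_\eps Y_\mu^\eps\bv_0}+\wn{\bz_\eps-\bz_0-\theta_\eps G_\mu^\eps\bz_0}&\lesssim\eps\,\mathfrak f .
\end{aligned}
\end{equation}
In particular, these four differences have norms $\lesssim\eps^{1/2}\mathfrak f$ in $L_2(\cO)$, and $\lesssim\eps\,t^{-1/2}\mathfrak f$ in $L_2(\cO\setminus\cO_t)$ for every $t>0$.

\noindent\emph{2)} Let $p_\eps\in H^1_0(\cO)$ and $m_\eps\in H^1(\cO)$ solve the scalar problems $\eta^\eps(\bu_0+\nabla p_\eps)\in J$ and $\mu^\eps(\bv_0+\nabla m_\eps)\in J_0$. Then
\begin{equation}\label{M2}
\|\bu_\eps-\bu_0-\nabla p_\eps\|+\|\bv_\eps-\bv_0-\nabla m_\eps\|\lesssim\eps\,\mathfrak f .
\end{equation}
The same bound holds for $\bw_\eps-\eta^\eps(\bu_0+\nabla p_\eps)$ and $\bz_\eps-\mu^\eps(\bv_0+\nabla m_\eps)$.

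\noindent\emph{3)} The differences $\bu_\eps-\bu_0$, $\bw_\eps-\bw_0$, $\bv_\eps-\bv_0$, $\bz_\eps-\bz_0$ have norms $\lesssim\eps\,\mathfrak f$ in the dual of $H^1(\cO)$.

\noindent If $\operatorname{Im}\zeta\ne0$, one can take $\eps_0=1$, with constants depending on the problem data, $|\zeta|$, and $|\operatorname{Im}\zeta|$.
\end{theorem}

\begin{proof}
Let $\bU\in\Dom A$ be any field with $a_\eps\bU\in\cJ$, so that $\Pi_\eps\bU=\bU$. Put
$$
\bF=(A-\zeta a_\eps)\bU\in\cJ,\qquad\bU_0=a_0^{-1}(M^0-\zeta)^{-1}\bF,\qquad\bX=\Pi_0\bU-\bU_0 .
$$
Then $\|\bU_0\|_A\lesssim\|\bF\|$, $a_0\bX\in\cJ$, and
$$
(A-\zeta a_0)\bX=\zeta(a_\eps\Pi_\eps-a_0\Pi_0)\bU .
$$
The point $\bar\zeta$ is also regular for $M^0$. The field $\bZ=a_0^{-1}(M^0-\bar\zeta)^{-1}a_0\bX$ satisfies $(A-\bar\zeta a_0)\bZ=a_0\bX$ and $\|\bZ\|_A\lesssim\|\bX\|$. Hence, by \eqref{form},
$$
(\bX,a_0\bX)=\big((A-\zeta a_0)\bX,\bZ\big)\lesssim\eps\|\bU\|_A\|\bX\| .
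$$
Since $\Pi_\eps\bX=\bU-\Pi_\eps\bU_0$ by \eqref{rel}, we obtain
\begin{equation}\label{main}
\|\bU-\Pi_\eps\bU_0\|\lesssim\|\bX\|\lesssim\eps\|\bU\|_A .
\end{equation}
Consequently, $\|\bU\|_A\lesssim\|\bU\|+\|\bF\|\lesssim\|\bF\|+\eps\|\bU\|_A$. For small $\eps$ this gives $\|\bU\|_A\lesssim\|\bF\|$. As $M_\eps$ is selfadjoint, $\zeta$ is its regular point. For nonreal $\zeta$, the bound $\|\bU\|_A\lesssim\|\bF\|$ follows from selfadjointness for all $\eps$.

Now take $\bU=(\bu_\eps,\bv_\eps)$. Then $\bF=(\bq,\br)$, $\bU_0=(\bu_0,\bv_0)$, and $\Pi_\eps\bU_0=(\bu_0+\nabla p_\eps,\bv_0+\nabla m_\eps)$. Thus \eqref{main} proves 2). Finally, $\bU_0=\Pi_0\bU_0$, whence $\Pi_\eps\bU_0=T_\eps\bU_0$. By Lemma~\ref{red}, $[\bu_0]_*+[\bv_0]_*\lesssim\mathfrak f$. So 1) and 3) follow from 2) and Theorem~\ref{thT}.
\end{proof}

\begin{remark}\label{nocut}
The factor $\theta_\eps$ in \eqref{M1} can be omitted in two cases. The first is when $Y_\eta$ and $Y_\mu$ are bounded, by \eqref{W1}; the constants then depend on their bounds. The second is when $\partial\cO\in C^{1,1}$. In this case $\|\bu_0\|_{H^1(\cO)}+\|\bv_0\|_{H^1(\cO)}\lesssim\mathfrak f$, by the $H^1$-estimate for fields with curl and divergence in $L_2$ and vanishing normal or tangential trace (see \cite[\S2]{ABDG}, after a linear change of variables). Extend $\bu_0$ to $H^1(\R^3)$ and multiply it by a cut-off for the two-sided $2\eps$-neighborhood of $\partial\cO$. Then \eqref{mult} and \eqref{layer} give $\wn{(1-\theta_\eps)(1+|Y_\eta^\eps|)\bu_0}\lesssim\eps\,\mathfrak f$. The same applies to $\bv_0$.
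\end{remark}

We now single out the case of constant permeability.

\begin{corollary}\label{corM}
Under the assumptions of Theorem~\ref{thM}, let $\mu$ be constant. Then
\begin{equation}\label{M3}
\|\bv_\eps-\bv_0\|+\|\bz_\eps-\bz_0\|\lesssim\eps\,\mathfrak f .
\end{equation}
Let $\bM_j$ be the fields \eqref{M} for $g=\eta$, and put $\bd_\eps=\bv_\eps-\bv_0+i\zeta\eps\,\theta_\eps u_{0,j}\bM_j^\eps$. Then
\begin{equation}\label{M4}
\|\bd_\eps\|+\wn{\curl\bd_\eps}+\wn{\dv\mu\bd_\eps}\lesssim\eps\,\mathfrak f .
\end{equation}
If $\partial\cO\in C^{1,1}$, then $\|\bd_\eps\|_{H^1(\cO)}\lesssim\eps^{1/2}\mathfrak f$.
\end{corollary}

\begin{proof}
Since $\mu\bv_0\in J_0$, we have $\nabla m_\eps=0$, and \eqref{M3} follows from \eqref{M2}. Next, $\curl(\bv_\eps-\bv_0)=-i\zeta(\bw_\eps-\bw_0)$ and $\kappa=\mu$. By \eqref{M} and \eqref{dphi},
\begin{align*}
\curl\bd_\eps&=-i\zeta\big(\bw_\eps-\bw_0-\theta_\eps G_\eta^\eps\bw_0-\eps\nabla(\theta_\eps u_{0,j})\times\bM_j^\eps\big),\\
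\dv\mu\bd_\eps&=i\zeta\eps\nabla(\theta_\eps u_{0,j})\cdot\mu\bM_j^\eps .
\end{align*}
Thus \eqref{M4} follows from \eqref{M3}, \eqref{M1}, and \eqref{W1}. Since $(\mu\bd_\eps)_n|_{\partial\cO}=0$, the last assertion follows from the $H^1$-estimate quoted in Remark~\ref{nocut}.
\end{proof}

In the same way, \eqref{M2} shows that $\|\bu_\eps-\bu_0\|+\|\bw_\eps-\bw_0\|\lesssim\eps\,\mathfrak f$ if $\eta$ is constant and $\mu$ oscillates.

\section{Sharpness of the results}\label{S6}

\subsection{Statement}
All lower bounds below are attained with $\bq=0$ and with $\br$ independent of $\eps$. They apply to constant $\mu$, and therefore also to the estimates of \cite{Su18}. Put
$$
\brho_\eps=\bu_\eps-\bu_0-Y_\eta^\eps\bu_0 .
$$

\begin{theorem}\label{thS}
Let $\zeta$ be a regular point of $M^0$.

\noindent\emph{1)} Let $\cO$ be any bounded domain of class $C^{1,1}$. If $\eta^0=\overline\eta$, then $Y_\eta=0$ and $\|\bu_\eps-\bu_0\|\lesssim\eps\,\mathfrak f$ for all data. If $\eta^0\ne\overline\eta$, then for $\bq=0$ and some $\br\in J_0$,
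$$
\liminf_{\eps\to0}\eps^{-1/2}\|\brho_\eps\|>0 .
$$

\noindent\emph{2)} Let $\cO$ be any bounded Lipschitz domain, $\zeta\ne0$, and $\eta^0\ne\underline\eta$. Then for $\bq=0$ and some $\br\in J_0$,
$$
\liminf_{\eps\to0}\ \eps^{-1}\inf_{m\in H^1(\cO)}\|\bv_\eps-\bv_0-\nabla m\|>0 .
$$

\noindent\emph{3)} Let $\zeta=i$, $\mu=\one$, and $\bq=0$. For each $\alpha\in(0,1)$ there are a bounded domain of class $C^{0,\alpha}$, a smooth periodic $\eta$, and $\br\in J_0$ such that
$$
\lim_{\eps\to0}\eps^{-1/2}\|\brho_\eps\|=\infty,\qquad\limsup_{\eps\to0}\eps^{-1}\|\bv_\eps-\bv_0\|=\infty .
$$
\end{theorem}

By 1), we have $\|(\delta+\eps)^{s/2}\brho_\eps\|\ge c\,\eps^{(1+s)/2}$ for $s\ge0$ and small $\eps$. So in the form of \eqref{M1} given in Remark~\ref{nocut}, neither the order nor the exponent of the weight can be improved.

We construct the data as follows. Let $\ba\in H(\curl)$ be such that $(\eta^0)^{-1}\curl\ba\in H_0(\curl)$. Using the projection $\Pi_0$ for $g=\mu$ in the Neumann case, put
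\begin{equation}\label{recipe}
\bu_0=(\eta^0)^{-1}\curl\ba,\qquad\bv_0=-i\zeta\Pi_0\ba,\qquad\br=-i\curl\bu_0-\zeta\mu^0\bv_0 .
\end{equation}
Then $\br\in J_0$, and $\bu_0,\bv_0$ are the effective intensities for the data $(0,\br)$.

\subsection{Proof of assertion 1)}
Here $\Phi_j$ and $\bM_j$ correspond to $g=\eta$. Recall that $\|\bu_0\|_{H^1(\cO)}\lesssim\mathfrak f$.

Let $\eta^0=\overline\eta$. The mean of $\eta\nabla\Phi_j\cdot\nabla\Phi_j$ (summed over $j$) is the trace of $\overline\eta-\eta^0$, so $Y_\eta=0$. By \eqref{M},
$$
(\eta^\eps-\eta^0)\bu_0=\eps\curl(u_{0,j}\bM_j^\eps)-\eps\nabla u_{0,j}\times\bM_j^\eps .
$$
Since $p_\eps\in H^1_0(\cO)$, it follows that
$$
(\eta^\eps\nabla p_\eps,\nabla p_\eps)=-\big((\eta^\eps-\eta^0)\bu_0,\nabla p_\eps\big)=\eps\big(\nabla u_{0,j}\times\bM_j^\eps,\nabla p_\eps\big).
$$
Hence $\|\nabla p_\eps\|\lesssim\eps\,\mathfrak f$, and \eqref{M2} gives the claim.

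Let $\eta^0\ne\overline\eta$. Then $\Phi=(\Phi_1,\Phi_2,\Phi_3)\not\equiv0$. Call a unit vector $\nu$ \emph{good} if $\nu\cdot\Phi\not\equiv0$ and $\nu$ is not parallel to a nonzero vector of the dual lattice. Almost all unit vectors are good. The Gauss map $\bn$ is Lipschitz and maps $\partial\cO$ onto the sphere. Therefore the set $\Sigma$ of points with good normal has positive surface measure.

Choose a real Lipschitz function $h$ on $\partial\cO$ that is nonzero on a subset of $\Sigma$ of positive measure, and such that $h\,\eta^0\bn\cdot\bn$ has zero integral over each component of $\partial\cO$. By \cite[Chapter~I, Lemma~2.2 and Theorem~3.4]{GR}, the field $h\eta^0\bn$ has a divergence-free extension of class $H^1(\cO)$, and this extension equals $\curl\ba$ for some $\ba\in H^1(\cO)$. With the data \eqref{recipe}, $\bu_0=h\bn$ on $\partial\cO$.

By \eqref{M2}, $\brho_\eps=\nabla(p_\eps-\eps\Phi^\eps\cdot\bu_0)+O(\eps)$ in $L_2(\cO)$. The function under the gradient has the trace $-\eps f_\eps$, where $f_\eps=h\,\bn\cdot\Phi^\eps$. By the trace theorem and the Poincar\'e inequality,
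\begin{equation}\label{low}
(\|\brho_\eps\|+C\eps)^2\ge c\,\eps\int_{\partial\cO}I_\eps(x)\,dS_x,\qquad
I_\eps(x)=\eps\int_{\partial\cO}\frac{|f_\eps(x)-f_\eps(y)|^2}{|x-y|^3}\,dS_y .
\end{equation}
Fix $x\in\Sigma$ with $h(x)\ne0$, and let $L=\bn(x)^\perp$. Take a sequence $\eps\to0$ along which $I_\eps(x)$ tends to its lower limit and $x/\eps$ converges modulo $\Gamma$ to a point $x_*$. Parametrize $\partial\cO$ near $x$ by $y=x+\eps z+O(\eps^2|z|^2)$, $z\in L$. Since $\Phi$ is uniformly continuous, Fatou's lemma gives
$$
\liminf_{\eps\to0}I_\eps(x)\ge h(x)^2\int_L\frac{|\bn(x)\cdot(\Phi(x_*+z)-\Phi(x_*))|^2}{|z|^3}\,dz .
$$
By Kronecker's theorem, $L+\Gamma$ is dense in $\R^3$. If the last integral vanished, the continuous periodic function $\bn(x)\cdot\Phi$ would be constant, and hence zero. This is impossible, because $\bn(x)$ is good. So the lower limit is positive on a set of positive measure. Applying Fatou's lemma in \eqref{low}, we complete the proof. \qed

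\subsection{Proof of assertion 2)}
If $\widetilde\eta\equiv\eta^0$, then averaging the identity $\one+Y_\eta=\eta^{-1}\eta^0$ gives $\eta^0=\underline\eta$. Hence $\widetilde\eta\not\equiv\eta^0$. So there are $\be\in\R^3$ and a smooth real periodic field $\bc$ such that $(\widetilde\eta-\eta^0)\be\cdot\bc$ has a nonzero mean value $c_0$.

In \eqref{recipe}, take $\ba\in C_0^\infty(\cO)$ such that $\bu_0=\be$ in a ball $B'\Subset\cO$. Let $\chi\in C_0^\infty(B')$ be real with $\int\chi\,dx=1$. By \eqref{M1}, $(\bw_\eps-\bw_0,\chi\bc^\eps)\to c_0$. On the other hand, for every $m\in H^1(\cO)$,
$$
|\zeta|\,|(\bw_\eps-\bw_0,\chi\bc^\eps)|=\big|\big(\bv_\eps-\bv_0-\nabla m,\curl(\chi\bc^\eps)\big)\big|\le C\eps^{-1}\|\bv_\eps-\bv_0-\nabla m\| .
$$
This proves the assertion. \qed

\subsection{Proof of assertion 3)}
\emph{The domain.} In the plane $(x_1,x_2)$, let $y=(y_1,y_2)$ be the coordinates rotated by $\pi/4$. Let $D$ be a bounded planar domain that coincides near the origin with $\{y_1<|y_2|^\alpha\}$ and has smooth boundary elsewhere. The cylinder $\cO=D\times(0,1)$ is of class $C^{0,\alpha}$. Indeed, near an end of the cuspidal edge it is a subgraph in a direction that bisects the $y_1$- and $x_3$-axes.

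Let $\varphi>0$ be the first Dirichlet eigenfunction of $D$, so that $-\Delta\varphi=\lambda\varphi$. Consider the conformal map $\xi=(y_1+iy_2)^{1/2}$ with $0<\arg(y_1+iy_2)<2\pi$. Near the origin it takes $\partial D$ to the curve
$$
s\mapsto s\big(1+i\,|s|^{2/\alpha-2}\operatorname{sgn}s\big)^{1/2},
$$
which is a regular curve of class $C^{1,\gamma'}$ for some $\gamma'>0$. As a function of $\xi$, $\varphi$ is positive and superharmonic. Hopf's lemma holds in planar domains of class $C^{1,\gamma'}$, by the Kellogg--Warschawski theorem \cite[Chapter~3]{P}. So $|\nabla_\xi\varphi|\ge c>0$ on this curve near, but not at, the origin. Thus
\begin{equation}\label{hopf}
|\nabla\varphi(y)|\ge c\,|y|^{-1/2}\qquad\text{for }y\in\partial D,\ \ 0<|y|<\rho_0 .
\end{equation}
Let $S$ be the part of $\partial D\times(0,1)$ where $y_2>0$ and $|y|<\rho_0$. For small $\rho_0$, the normal on $S$ satisfies $|n_1|\ge1/2$ and $|\bn\times\be_1|\ge1/2$ in the $x$-coordinates.

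\emph{The coefficient and the data.} Let $\Gamma=(2\pi\mathbb Z)^3$ and $\eta^{-1}=\diag(1+k\cos x_1,1,1)$, where $k=\pm1/2$. Then $\Phi=(k\sin x_1,0,0)$, $\eta^0=\one$, and $\one+Y_\eta=\eta^{-1}$. Take a real $\chi\in C_0^\infty(0,1)$, $\chi\not\equiv0$, and put
$$
\bv_0=\curl\big(\chi(x_3)\varphi\,\be_3\big),\qquad\bu_0=\curl\bv_0=\nabla(\chi'\varphi)+(\lambda\chi-\chi'')\varphi\,\be_3 .
$$
Then $\bv_0\in J_0$ and $\bu_0\in H_0(\curl)$. These are the effective fields for $\bq=0$ and $i\br=\ff:=\curl\bu_0+\bv_0\in J_0$. They are real and do not depend on $k$. The fields $\bu_\eps,\bv_\eps$ are also real. On $S$ we have $u_{0,1}=\chi'\,n_1\,\partial_n\varphi$, so \eqref{hopf} implies
\begin{equation}\label{inf}
\int_S|u_{0,1}\,\bn\times\be_1|^2\,dS=\infty .
\end{equation}

\emph{The electric field.} Let $\bc\in C_0^\infty(\R^3;\R^3)$ have support meeting $\partial\cO$ only in $S$. Put $\bpsi=\eps\cos(x_1/\eps)e^{-\delta/\eps}\bc$. Then
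$$
\|\bpsi\|=O(\eps^{3/2}),\qquad\limsup_{\eps\to0}\eps^{-1}\|\curl\bpsi\|^2\le2\|\bc\|^2_{L_2(S)} .
$$
The field $\bu_\eps-\bu_0$ is bounded in $H_0(\curl)$, since $M_\eps$ is selfadjoint. The field $Y_\eta^\eps\bu_0=k\cos(x_1/\eps)u_{0,1}\be_1$ is smooth on $\overline\cO\cap\operatorname{supp}\bc$, and its curl is bounded there uniformly in $\eps$. Integrating by parts, we obtain
\begin{align*}
(\brho_\eps,\curl\bpsi)&=k\eps\int_S\cos^2(x_1/\eps)\,u_{0,1}(\bn\times\be_1)\cdot\bc\,dS+O(\eps^{3/2})\\
&=\frac{k\eps}2\int_Su_{0,1}(\bn\times\be_1)\cdot\bc\,dS+o(\eps).
\end{align*}
The last step uses the Riemann--Lebesgue lemma, since $x_1$ has no critical points on $S$. Hence
$$
\|\bc\|_{L_2(S)}\,\liminf_{\eps\to0}\eps^{-1/2}\|\brho_\eps\|\ge\frac1{4\sqrt2}\Big|\int_Su_{0,1}(\bn\times\be_1)\cdot\bc\,dS\Big| .
$$
As $\bc$ is arbitrary, \eqref{inf} shows that $\eps^{-1/2}\|\brho_\eps\|\to\infty$ for both values of $k$.

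\emph{The magnetic field.} Put $l_\eps[\bv,\bh]=((\eta^\eps)^{-1}\curl\bv,\curl\bh)+(\bv,\bh)$. Then $l_\eps[\bv_\eps,\bh]=(\ff,\bh)$ for all $\bh\in H(\curl)$. Moreover,
$$
l_\eps[\bv_0,\bv_0]=(\ff,\bv_0)+k\,\Theta_\eps,\qquad\Theta_\eps=\int_\cO\cos(x_1/\eps)\,u_{0,1}^2\,dx .
$$
Since $\curl(\bv_\eps-\bv_0)=\eta^\eps\brho_\eps$, it follows that
$$
(\ff,\bv_\eps-\bv_0)=l_\eps[\bv_\eps-\bv_0,\bv_\eps-\bv_0]-k\,\Theta_\eps\ge\tfrac23\|\brho_\eps\|^2-k\,\Theta_\eps .
$$
The number $\Theta_\eps$ does not depend on $k$. Choose the sign of $k$ so that $k\,\Theta_\eps\le0$ along a sequence $\eps\to0$. Along this sequence, $\eps^{-1}\|\bv_\eps-\bv_0\|\to\infty$. \qed

\end{document}
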